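# Front Location up to a Bounded Error for Time-Delayed Nonlocal Diffusion Models in Shifting Habitats

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the invasion fronts of a nonlocal dispersal equation with maturation delay in a habitat moving at constant speed. Jiang, Lam, Li and Tao computed the spreading speeds when the habitat and the birth function are monotone. We remove both monotonicity assumptions and, under quantitative conditions on the tails and the nonlinearity, locate the front up to a bounded error. The result covers every shifting speed and every decay rate of the initial data, including all transitions between regimes. The correction to linear motion is bounded, logarithmic (sometimes with an iterated logarithm), or of order $t^{1/3}$. It is selected by a principal eigenvalue of the moving interface and by the presence of a ground state.

**Keywords:** front location, time delay, nonlocal dispersal, shifting habitat.

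**AMS Subject Classification (2020):** 35K57, 35B40, 92D25.

## 1. Introduction

A population that disperses by jumps and matures in a fixed time, in a habitat displaced by the climate, is described by

$$u_t=d(J*u-u)-\mu u+\mu f\big(x-ct,u(t-\tau,x)\big)\quad(t>0),\qquad u=\phi\ \text{ on }[-\tau,0]\times\mathbb R.\tag{1.1}$$

Here $d,\mu>0$ are the dispersal and death rates, $\tau\ge0$ is the delay, and $c\in\mathbb R$ is the shifting speed. The standard example is Nicholson's birth function $f(z,u)=r(z)ue^{-u}$.

Jiang, Lam, Li and Tao [8, Theorems 2.2–2.4] found the spreading speeds of (1.1) when both ends of the habitat are favorable, $\partial_uf(z,0)$ is monotone in $z$, and $f$ is monotone in $u$. They distinguished locally determined, nonlocally selected and locked fronts. A speed locates the front only up to $o(t)$. It does not tell, for instance, whether a locked population stays within a bounded distance of the habitat edge.

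For Laplacian diffusion, nonlocal selection was studied in [7, 13], and Lam, Nadin and Yu [10] showed that a principal eigenvalue enters the speed in non-monotone habitats. Finer asymptotics go back to Bramson [4]; see also [1, 6]. Graham [5] obtained the logarithmic correction for homogeneous nonlocal dispersal. Benguria and Solar [2] estimated level sets for homogeneous delayed equations and identified the lack of an explicit fundamental solution as the main obstacle. The work closest to ours is that of Lam and Wu [11], who found logarithmic corrections for the Fisher–KPP equation in a shifting environment; see also the survey [12].

| Reference | Dispersal | Delay | Habitat | Front position |
|---|---|---|---|---|
| [13] | Local | Yes | Shifting, weakly monotone | Speed |
| [10] | Local | No | Shifting, non-monotone | Speed |
| [11] | Local | No | Shifting | Logarithmic term |
| [5] | Nonlocal | No | Homogeneous | Up to $O(1)$ |
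| [8] | Nonlocal | Yes | Shifting, monotone | Speed |
| This paper | Nonlocal | Yes | Shifting, non-monotone | Up to $O(1)$ |

Our results have two main features.

- **A complete refined phase diagram.** We locate both fronts in every region of [8] and on every dividing curve. A locked front stays at bounded distance from the habitat edge, except at one end of the locking range, where it lags by an explicit multiple of $t^{1/3}$.
- **No monotonicity.** General habitats produce further regimes. These include a logarithmic advance, iterated logarithms, and corrections that depend on the nonlinear part of $f$.

The proofs use explicit barriers and need no fundamental solution of (1.1). Several ideas are borrowed. Comparison with a Dirichlet heat equation is as in [1, 5, 6], and the sine profile on an interval of length $t^{1/3}$ comes from branching Brownian motion with absorption [3, 9]. The ground state dichotomy is modeled on criticality theory [14]. Monotone bounds for the birth function go back to [15].

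**Outline of the paper.** Section 2 states the hypotheses and results. Section 3 constructs barriers away from the interface $x=ct$, and Section 4 studies the eigenvalue problem at the interface. Section 5 locates the front off the locking threshold, and Section 6 treats the threshold.

## 2. Preliminary

We make the following assumptions, with constants $\alpha\in(0,1]$, $\delta_0\in(0,1)$ and $\lambda\in(0,\infty]$.

- **(J)** $J$ is a continuous, even, compactly supported probability density.
- **(R)** $r$ is continuous and positive, and $r(z)-R_\pm=O(|z|^{-2-\delta_0})$ as $z\to\pm\infty$, where $R_\pm>1$.
- **(F)** $f:\mathbb R\times[0,M]\to[0,M]$ is continuous and uniformly Lipschitz in $u$. It has a positive infimum on $\mathbb R\times[\varepsilon,M]$ for each $\varepsilon\in(0,M]$, and $0\le r(z)u-f(z,u)\le C_0u^{1+\alpha}$.
- **(IC$^\lambda$)** $\phi\not\equiv0$ is continuous with values in $[0,M]$. As $x\to+\infty$, uniformly on $[-\tau,0]$, we have $\phi\asymp e^{-\lambda x}$ if $\lambda<\infty$, and $\phi=O(e^{-qx})$ for every $q$ if $\lambda=\infty$.

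In one case the answer depends on $\alpha$, and there we also assume

- **(F′)** $r(z)u-f(z,u)\ge C_0^{-1}u^{1+\alpha}$.

Nicholson's function satisfies (F) and (F′) with $\alpha=1$ and $M$ large, whatever the size of $r$. The method of steps gives a unique solution of (1.1), and $0\le u\le M$.

We say that *the front is located at $m(t)$* if

$$\liminf_{t\to\infty}\ \inf_{0\le x\le m(t)}u(t,x)>0,\qquad \lim_{A\to\infty}\limsup_{t\to\infty}\sup_{x\ge m(t)+A}u(t,x)=0.\tag{2.1}$$

Every sufficiently low positive level set in $\{x\ge0\}$ is then within $O(1)$ of $m(t)$. Our hypotheses on the equation are invariant under reflection, so results for this front also give the left front.

Define $H_\pm(p)$ by

$$H_\pm+\mu=d\Big(\int J(x)e^{px}dx-1\Big)+\mu R_\pm e^{-\tau H_\pm}.\tag{2.2}$$

These functions are positive, smooth, even, strictly convex and superlinear [8, Section 4]. The quotient $c_\pm(p)=H_\pm(p)/p$ decreases on $(0,\nu_\pm)$ and increases on $(\nu_\pm,\infty)$, with minimum $c^*_\pm=H_\pm'(\nu_\pm)$.

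For $c>0$, the function $\ell_\pm(p)=H_\pm(p)-cp$ attains its minimum $\Lambda_\pm$ at a point $\Psi_\pm>0$. The number $\Lambda_\pm$ has the sign of $c_\pm^*-c$. Put

$$\mathcal A_{\gamma'}\varphi=(\gamma'+d+\mu)\varphi-c\varphi'-dJ*\varphi-\mu e^{-\gamma'\tau}r\,\varphi(\cdot+c\tau),$$

$$\Lambda=\inf\{\gamma':\ \mathcal A_{\gamma'}\varphi\ge0\text{ for some positive }\varphi\in C^1(\mathbb R)\}.$$

A *ground state* is a positive solution of $\mathcal A_\Lambda\varphi=0$ with $\varphi=O(e^{-\Psi_\pm z})$ as $z\to\pm\infty$. Lemma 4.1 shows that $\Lambda\ge\max\Lambda_\pm$, and that a ground state exists if the inequality is strict. Set

$$\lambda_0=\min\{\lambda,\Psi_+\},\qquad\gamma=\max\{\Lambda,\ell_+(\lambda_0)\}.$$

If $\gamma>\Lambda_+$, let $\beta=1$ when $\ell_+(\lambda_0)=\Lambda$, and $\beta=0$ otherwise. If $\gamma=\Lambda_+$, then $\lambda\ge\Psi_+$, and $\beta$ is given by this table.

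| | $\lambda=\Psi_+$ | $\lambda>\Psi_+$ |
|---|---|---|
| Ground state | $0$ | $-1/2$ |
| No ground state | $-1/2$ | $-3/2$ |

Finally, let $\beta_0=-\frac12$ if $\lambda=\nu_+$, and $\beta_0=-\frac32$ if $\lambda>\nu_+$.

**Theorem 2.1.** *Assume (J), (R), (F) and (IC$^\lambda$). The front is located at the following $m(t)$.*

*(i) Suppose that $c<c_+(\min\{\lambda,\nu_+\})$, or that $\lambda<\nu_+$ and $c=c_+(\lambda)$. Then $m=c_+(\lambda)t$ if $\lambda<\nu_+$, and $m=c_+^*t+\frac{\beta_0}{\nu_+}\log t$ if $\lambda\ge\nu_+$.*

*(ii) If (i) does not apply and $\Lambda>0$, then $m=ct$.*

*(iii) If (i) does not apply and $\Lambda<0$, let $p>0$ be the smallest root of $\ell_-(p)=\gamma$. Then*

$$m(t)=\begin{cases}c_-(p)t+\frac\beta p\log t,&p<\nu_-,\\[2pt] c_-^*t+\frac{\beta-1}{2\nu_-}\log t,&p=\nu_-,\\[2pt] c_-^*t-\frac3{2\nu_-}\log t,&p>\nu_-.\end{cases}$$

Outside case (i) we have $c\ge c_+^*$ and $\ell_+(\lambda_0)\le0$, with $\ell_+(\lambda_0)=0$ only if $c=c_+^*$ and $\lambda\ge\nu_+$. Hence $\gamma$ and $\Lambda$ have the same sign. The next theorem settles the remaining case, in which $c\ge\max c_\pm^*$.

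**Theorem 2.2.** *Under the same assumptions, suppose that Theorem 2.1(i) does not apply and $\Lambda=0$.*

*(i) Let $c=c_-^*>c_+^*$, and assume $r-R_-=O(|z|^{-3-\delta_0})$ at $-\infty$. Put $\varpi=\pi/2$ if there is a ground state, and $\varpi=\pi$ otherwise. The front is located at*

$$m(t)=ct-\Big(\frac{3\varpi^2H_-''(\nu_-)}{2\nu_-}\,t\Big)^{1/3}.$$

*(ii) Let $c=c_-^*=c_+^*$. The front is located at $ct+\frac{\beta_0}{\nu_+}\log t$ if there is a ground state, and at $ct+\frac{\beta_0}{\nu_+}\log t-\frac1{\nu_+}\log\log t$ otherwise.*

*(iii) Let $c>c_-^*$, and let $p<p'$ be the zeros of $\ell_-$. The front is located at $ct+\frac1p\log a(t)$, with $a$ as follows. If there is no ground state, then $c=c_+^*$ and $a=t^{\beta_0}$. If there is one, assume (F′), put $\vartheta=\min\{\alpha,p'/p-1\}$, and let $j=1$ if $\alpha=p'/p-1$ and $j=0$ otherwise. Then*

$$a(t)=\begin{cases}(t\log^jt)^{-1/\vartheta},&c>c_+^*,\\ (t^{-\beta_0}\log^jt)^{-1/(1+\vartheta)},&c=c_+^*,\text{ with }\lambda=\nu_+\text{ or }\vartheta<\frac12,\\ t^{-1}\log^{2-2j}t,&c=c_+^*,\ \lambda>\nu_+,\ \vartheta=\frac12,\\ (t^{1/2}\log^jt)^{-1/\vartheta},&c=c_+^*,\ \lambda>\nu_+,\ \frac12<\vartheta<1,\\ t^{-1/2}\log^{-1-j}t,&c=c_+^*,\ \lambda>\nu_+,\ \vartheta=1.\end{cases}\tag{2.3}$$

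For the monotone habitats of [8], no spectral information is needed.

**Corollary 2.3.** *Suppose in addition that $R_-<R_+$ and $r\le R_+$.*

*(a) Outside Theorem 2.1(i), let $p$ be the smallest root of $\ell_-(p)=\ell_+(\lambda_0)$. The right front is located at $c_-(\min\{p,\nu_-\})t-b\log t$, where $b$ is as follows.*

| | $p<\nu_-$ | $p=\nu_-$ | $p>\nu_-$ |
|---|---|---|---|
| $\lambda<\Psi_+$ | $0$ | $1/(2\nu_-)$ | $3/(2\nu_-)$ |
| $\lambda=\Psi_+$ | $1/(2p)$ | $3/(4\nu_-)$ | $3/(2\nu_-)$ |
| $\lambda>\Psi_+$ | $3/(2p)$ | $5/(4\nu_-)$ | $3/(2\nu_-)$ |

*(b) Suppose that the reflected datum satisfies (IC$^{\lambda^l}$) and that Theorem 2.1(i) does not apply to the reflected problem, so that $c<0$. The left front is located at $-m(t)$, where:*

- *if $|c|<c_+^*$, then $m=|c|t$;*
- *if $|c|=c_+^*$ and $r-R_+=O(z^{-3-\delta_0})$ at $+\infty$, then $m=|c|t-\big(3\pi^2H_+''(\nu_+)t/(2\nu_+)\big)^{1/3}$;*
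- *if $|c|>c_+^*$, then $m$ equals $c_+(p)t$, $c_+^*t-\frac1{2\nu_+}\log t$ or $c_+^*t-\frac3{2\nu_+}\log t$, according as the root $p$ of the reflected problem is less than, equal to or greater than $\nu_+$.*

**Remark 2.4.** (i) For compactly supported data, the leftward speed is constant on the window of delays $[\tau_-,\tau_+]$ of [8, Theorem 2.6]. By Corollary 2.3(b), the lag behind the habitat is bounded on $[\tau_-,\tau_+)$ and of order $t^{1/3}$ at $\tau_+$.

(ii) The rates in (R), (F) and (IC$^\lambda$) are not required in [8]. Some such conditions are unavoidable at this precision: even for the homogeneous Fisher–KPP equation, a polynomial factor in the datum can change the logarithmic term [1, 4]. We do not address convergence to a wave profile.

## 3. Barriers for the linearized equation

Throughout, $z=x-ct$, $s=-z$, $w_\tau(t,x)=w(t-\tau,x)$, and

$$\mathcal Lw=w_t-d(J*w-w)+\mu w-\mu r(z)w_\tau .$$

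The letters $C,\kappa$ denote positive constants, and $\delta\in(0,\delta_0/3]$ is small. The length $\rho$ exceeds the radius of $\operatorname{supp}J$ plus $\tau$ times any speed that occurs below. Remainders $O(\cdot)$ are suprema over $[t-\tau,t]\times[x-\rho,x+\rho]$. We take $\rho\ll Y\ll Z$, and the starting time $T$ is always chosen last.

We use two smooth monotone cutoffs. The function $\chi$ is $0$ on $(-\infty,Y]$ and $1$ on $[Y+1,\infty)$. The function $\zeta$ is $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$.

Consider $\Omega=\{t>T,\ x_1(t)<x<x_2(t)\}$, with each $x_i$ Lipschitz or infinite. Its *layers* consist of its boundary and the exterior points on which $\mathcal Lw|_\Omega$ depends. There is an initial layer in $\{T-\tau\le t\le T\}$, and there are lateral layers of width at most $\rho$. Barriers are Lipschitz on bounded vertical segments of $\Omega$, lower endpoints included. Differential inequalities hold almost everywhere on such segments.

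**Lemma 3.1.** *(i) (Upper barriers.) If $w\ge0$, $\mathcal Lw\ge0$ in $\Omega$, and $u\le Cw$ on the layers, then $u\le C'w$ in $\Omega$. Under (F′), the inequality $\mathcal Lw+Bw_\tau^{1+\alpha}\ge0$ suffices if $\sup w\le\varepsilon_B$, where $\varepsilon_B>0$ depends only on $B$ and the equation.*

*(ii) (Lower barriers.) If $w$ is bounded above, $\mathcal Lw+\kappa(w_\tau)_+^{1+\alpha}\le0$ in $\Omega$ for some $\kappa>0$, and $w\le Cu$ on the layers, then $w\le C'u$ in $\Omega$.*

*Proof.* Replace $f$ by a function $G(z,v)$ that is nondecreasing and uniformly Lipschitz in $v$. Let $v_1,v_2$ be a sub- and a supersolution, with $v_1-v_2$ bounded above and nonpositive on the layers. Let $\Theta(t)$ be the supremum of $(v_1-v_2)_+$ up to time $t$. Integration on vertical segments gives $\Theta(t)\le C\int_T^t\Theta$, so $v_1\le v_2$.

For (i), take $v_1=u/C'$ with $C'$ large, and $G=rv$ or $G=rv-\mu^{-1}Bv^{1+\alpha}$. The latter is increasing on some $[0,\varepsilon_B]$.

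For (ii), let $G=rv-C_0v_+^{1+\alpha}$ for $v\le\varepsilon$, and let $G$ be constant in $v\ge\varepsilon$. For small $\varepsilon$ it is nondecreasing, and $G\le f$ on $[0,M]$. Take $v_1=w/C'$ with $C'$ large. ∎

**Lemma 3.2.** *(i) We have $u>0$ for $t>\tau$. On bounded time intervals, $u\le Ce^{-qx}$ for each finite $q\in[0,\lambda]$, and $u\ge\kappa e^{-\lambda x}$ for large $x$ if $\lambda<\infty$.*

*(ii) For $1\le t'\le A$, we have $u(t+t',x)\ge\kappa_A\int_{x-A}^{x+A}u(t,\cdot)$.*

*(iii) Let $m$ be Lipschitz with $m(t)\to+\infty$. If $u(t,\cdot)\ge\kappa$ on $m(t)+I$ for a fixed open interval $I$ and all large $t$, then the first condition in (2.1) holds.*

*Proof.* Since $u_t\ge dJ*u-(d+\mu)u$,

$$u(t+t')\ge e^{-(d+\mu)t'}\sum_{n\ge0}\frac{(dt')^n}{n!}J^{*n}*u(t).$$

The kernel formed by the terms $n\ge1$ is continuous and positive, because $J*J(0)>0$. This gives (ii) and, with (F), the lower bounds in (i). The upper bound follows from the barrier $e^{Ct-qx}$.

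For (iii), choose $r_0>1$ with $r\ge r_0$ for $|z|\ge Y$. If $A$ is large, $g=\cos(\pi(x-x_0)/2A)$ satisfies $\mathcal Lg\le-\kappa g$ wherever $|x-x_0|<A$ and $|z|\ge Y$. Let $x_0=m(t_0)$ be large. By (ii), $u\ge\kappa$ on $[t_0-\tau,t_0]\times[x_0-A,x_0+A]$.

Lemma 3.1 preserves a bound $u\ge\kappa g$ as long as this interval avoids $\{|z|<Y\}$. The other times form an interval of bounded length, empty if $c=0$. During it $u$ loses at most a fixed factor, since $u_t\ge-(d+\mu)u$. Thus $u(t,x_0)\ge\kappa$ for all $t\ge t_0$, uniformly in $x_0$. Bounded $x_0$ are covered by (ii). ∎

On the initial layer, each upper barrier below is at least $\kappa\min\{1,e^{-qx}\}$ for some finite $q\le\lambda$. The positive part of each lower barrier vanishes near $-\infty$, and is either compactly supported or $O(e^{-\lambda x})$. The initial comparisons therefore follow from Lemma 3.2(i), and we do not repeat them.

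We next record the expansions used to check barriers. Fix one of the two signs and omit it from the notation. Given $p$, put

$$h=e^{-px+H(p)t},\qquad X=\mu Re^{-\tau H(p)},\qquad\theta=1+\tau X,\qquad\sigma=H''(p)/2.$$

Let $\mathcal DW=h^{-1}\mathcal L(hW)$, and let $\mathcal D_0$ be the same operator with $r\equiv R$. Then $\mathcal DW=\mathcal D_0W+O(|r-R||W|)$ and

$$\mathcal D_0W=W_t+d\int J(x')e^{px'}\,[W-W(t,x-x')]\,dx'+X[W-W_\tau].\tag{3.1}$$

Differentiating (2.2) gives $\theta H'=d\int Jxe^{px}$ and $\theta H''=d\int Jx^2e^{px}+X\tau^2H'^2>0$. Taylor's formula therefore yields

$$\mathcal D_0W=\theta\big(W_t+H'(p)W_x\big)+O(|\nabla^2W|).\tag{3.2}$$

If $W=V(t,y)$, where $y=x-m(t)$ and $m'=H'(p)+O(1/t)$, it yields

$$\mathcal D_0W=\theta(V_t-\sigma V_{yy})+O(|V_{yyy}|+|V_{ty}|+|V_{tt}|)+t^{-1}O(|V_y|+|V_{yy}|).\tag{3.3}$$

The last term is absent if $m'\equiv H'(p)$. Finally,

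$$\mathcal L(a(t)w)=a\mathcal Lw+a'w+\mu r\,[a(t)-a(t-\tau)]\,w_\tau.\tag{3.4}$$

In particular, a nonnegative subsolution remains one after multiplication by a positive decreasing function of $t$.

For $-2<k\le1$, let $\Phi$ solve $\Phi_t=\sigma\Phi_{yy}$ on $y>0$, with $\Phi(t,0)=0$ and $\Phi(0,y)=y^k$. For $k=-2$, let $\Phi=yt^{-3/2}e^{-y^2/4\sigma t}$. Put

$$S=(t+y^2)^{1/2},\quad Q=t^{\delta/2}y^{1-\delta}S^{k-1-\delta},\quad N=(y^{-2}+t^{-1})Q,\quad P=Q-Kt^{-\delta/2}\Phi.$$

The positive function $t^{-k/2}\Phi$ depends only on $y/\sqrt t$. The Dirichlet heat kernel gives $|\partial_y^i\Phi|\le C_iS^{k-i}$ and $\Phi\le CyS^{k-1}$, with $\Phi\asymp yS^{k-1}$ if $k>-2$. Also $Q\le yS^{k-1}$ for $y\ge1$.

**Lemma 3.3.** *In the setting of (3.3), there is $K$ such that, for large $t$ and $y$,*

$$\mathcal D_0P\ge\kappa N,\qquad|\mathcal D_0\Phi|+y^{-1-\delta_0}S^{k-1}\le Cy^{-\delta}N.$$

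*Consequently, wherever $y\ge Y$ and $|r-R|\le Cy^{-2-\delta_0}$, we have for all $A\ge1$*

$$\mathcal D(\Phi+P)\ge\kappa N,\qquad\mathcal D(\Phi-AP)\le-\kappa N.$$

*Proof.* The ratio $(Q_t-\sigma Q_{yy})/N$ is a continuous function of $y/\sqrt t$. It tends to $\sigma\delta(1-\delta)$ at $0$ and to $\delta/2$ at infinity. The remainders in (3.3) for $Q$ are $O((y^{-1}+t^{-1})N)$.

By (3.3), $|\mathcal D_0\Phi|\le Ct^{-1}S^{k-1}$. Since $S\le2y\sqrt t$,

$$N\ge\kappa\big(y^{-1-2\delta}+t^{-1}y^{1-2\delta}\big)S^{k-1},$$

which proves the second estimate. By (3.4),

$$\mathcal D_0(-t^{-\delta/2}\Phi)\ge\tfrac\delta2t^{-1-\delta/2}\Phi-t^{-\delta/2}|\mathcal D_0\Phi|.$$

The first term is positive, and is comparable to $N$ when $y/\sqrt t$ lies in a compact subset of $(0,\infty)$. A large $K$ thus gives the first estimate. ∎

We fix $A$ so large that $\Phi-AP<0$ for $|y-Y|\le\rho$ and large $t$. On a fixed interval of sufficiently large $y$, we then have $\Phi-AP\asymp t^{(k-1)/2}$. Moreover $\Phi+P\asymp\Phi+Q$ and $\Phi-AP\le2\Phi$. If $hyS^{k-1}\le Ce^{-\kappa y}$, the margin $hN$ dominates the nonlinear term in Lemma 3.1(ii), so $h(\Phi-AP)$ is a lower barrier.

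## 4. The eigenvalue problem at the interface

In this section $c>0$, $\mathcal A=\mathcal A_\Lambda$, and $\mathcal L_\Lambda w=e^{-\Lambda t}\mathcal L(e^{\Lambda t}w)$. Note that $\mathcal L(e^{\gamma't}\varphi(z))=e^{\gamma't}\mathcal A_{\gamma'}\varphi$. We call the end $\pm\infty$ *critical* if $\Lambda=\Lambda_\pm$.

As $z\to\pm\infty$, $e^{qz}\mathcal A_{\gamma'}e^{-qz}$ has a limit with the sign of $\gamma'-\ell_\pm(q)$. If $\ell_\pm(q)=\gamma'$, then (3.2) and (3.3) give

$$e^{qz}\mathcal A_{\gamma'}(e^{-qz}V)=\begin{cases}\theta\ell_\pm'(q)V'+O(|V''|+|z|^{-2-\delta_0}|V|),&q\ne\Psi_\pm,\\-\theta\sigma V''+O(|V'''|+|z|^{-2-\delta_0}|V|),&q=\Psi_\pm.\end{cases}\tag{4.1}$$

At a critical end, $V=1-|z|^{-\delta}$ and $V=|z|+|z|^{1-\delta}$ thus give strict supersolutions. The choices $V=1+|z|^{-\delta}$ and $V=z^2$ give strict subsolutions.

Fix a smooth $\omega>0$ equal to $e^{-\Psi_\pm z}(1-|z|^{-\delta})$ near $\pm\infty$, except that $\omega=e^{-\lambda z}(1+1/z)$ near $+\infty$ if $\lambda<\Psi_+$. Then

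$$\mathcal A_{\gamma'}\omega\ge\kappa|z|^{-2-\delta}\omega\quad\text{near }-\infty\text{ if }\gamma'\ge\Lambda_-,\text{ and near }+\infty\text{ if }\gamma'\ge\ell_+(\lambda_0).\tag{4.2}$$

When the inequality on $\gamma'$ is strict, the right side improves to $\kappa\omega$.

We often use the following *touching principle*. Let $g>0$ and $\mathcal A_{\gamma'}g\ge0\ge\mathcal A_{\gamma'}v$ at $z_0$, with one inequality strict. Then $v/g$ cannot attain a positive maximum over $[z_0-\rho,z_0+\rho]$ at $z_0$. This follows by applying $\mathcal A_{\gamma'}$ to $(v/g)(z_0)g-v$, and it needs only right derivatives.

**Lemma 4.1.** *The number $\Lambda$ is finite, and $\Lambda\ge\max\Lambda_\pm$. There are $\Lambda_n\to\Lambda$ and $0\le\varphi_n\in C^1[-n,n]$, extended by zero, with*

$$\mathcal A_{\Lambda_n}\varphi_n=0\ \text{ on }[-n,n],\qquad\varphi_n(n)=0,\qquad\varphi_n(0)=1.$$

*The equation $\mathcal A\varphi=0$ has a positive solution that is $O(e^{-\Psi_\pm z})$ at each noncritical end. Every positive solution satisfies $|\varphi'|\le C\varphi$.*

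*Proof.* **Step 1.** Let $\varphi\ge0$ solve $\mathcal A_{\gamma'}\varphi=0$ on an interval, with $\gamma'$ bounded. Then $\varphi'\le C\varphi$, so $\varphi(z+z')\le e^{Cz'}\varphi(z)$ for $z'\ge0$. Choose $\eta>0$ with $J(2\eta)>0$. Away from the endpoints, integrating the equation gives

$$\varphi(z)\ge\kappa\int_z^{z+\eta}J*\varphi\ge\kappa'\varphi(z-\eta).$$

Values at bounded distance are therefore comparable, and $|\varphi'|\le C\varphi$.

**Step 2.** On $C[-n,n]$, with $n$ large, consider the compact positive operator

$$T_{\gamma'}\varphi(z)=\frac1c\int_z^ne^{(\gamma'+d+\mu)(z-z')/c}\big[dJ*\varphi+\mu e^{-\gamma'\tau}r\,\varphi(\cdot+c\tau)\big](z')\,dz'.$$

Its spectral radius is continuous in $\gamma'$ and tends to $0$ as $\gamma'\to+\infty$. As $\gamma'\to-\infty$, it tends to infinity uniformly in $n$, because $T_{\gamma'}\varphi\ge\kappa e^{\kappa|\gamma'|}\int_I\varphi$ on a small fixed interval $I$ for $\varphi\ge0$. It therefore equals $1$ at some $\Lambda_n$, and the $\Lambda_n$ are bounded below.

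The Krein–Rutman theorem gives a nonnegative fixed point $\varphi_n\not\equiv0$. If $\varphi_n(0)=0$, then $\varphi_n$ vanishes on $[0,n]$. The equation then forces $J*\varphi_n=0$ to the right of its support, which is impossible. We may thus normalize $\varphi_n(0)=1$.

**Step 3.** Constants are supersolutions for large $\gamma'$, and the touching principle gives $\Lambda_n\le\Lambda<\infty$. By Step 1, every subsequence has a further subsequence converging to a positive solution on $\mathbb R$. By the definition of $\Lambda$, its parameter is $\Lambda$.

At a noncritical end, $e^{-\Psi_\pm z}$ is a strict supersolution of $\mathcal A_{\Lambda_n}$ for $\pm z\ge Y$ and large $n$. Touching gives $\varphi_n\le Ce^{-\Psi_\pm z}$ there.

**Step 4.** Divide $\mathcal A\varphi=0$ by $\varphi$ and average over $\pm[n,2n]$. Along a subsequence, the mean of $\varphi'/\varphi$ tends to some $-q$. Jensen's inequality gives

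$$\Lambda+cq+d+\mu\ge d\int Je^{qx}+\mu R_\pm e^{-\tau(\Lambda+cq)}.$$

Hence $\Lambda\ge\ell_\pm(q)\ge\Lambda_\pm$. ∎

From now on, $\varphi$ is a ground state if one exists, and the solution of Lemma 4.1 otherwise.

**Lemma 4.2.** *(i) At a noncritical end, $\varphi\asymp e^{-qz}$. Here $q$ is the smaller root of $\ell_-=\Lambda$ at $-\infty$, and the larger root of $\ell_+=\Lambda$ at $+\infty$.*

*(ii) At a critical end where $\psi=e^{\Psi_\pm z}\varphi$ is bounded, $\psi\asymp1$ and $\psi'=O(|z|^{-1-\delta_0})$. If $r-R_\pm=O(|z|^{-3-\delta_0})$, then $\psi'=O(|z|^{-2-\delta_0})$.*

*Proof.* (i) Take $q'$ strictly between $\Psi_\pm$ and the other root, so that $\varphi=o(e^{-q'z})$. By (4.1) and touching,

$$\kappa e^{-qz}(1+|z|^{-1})-\varepsilon e^{-q'z}\le\varphi\le Ce^{-qz}(1-|z|^{-1})+\varepsilon e^{-q'z}$$

near that end. Let $\varepsilon\to0$.

(ii) In the same way, $\psi\ge\kappa(1+|z|^{-\delta})-\varepsilon(|z|+|z|^{1-\delta})$, so $\psi\asymp1$. For the derivative we treat $+\infty$; the other end is identical.

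The bounded function $v=\chi\psi$ satisfies $\mathcal D_0v=g$, with $g=O((1+|z|)^{-2-\delta_0})$. On functions of $z$, $\mathcal D_0$ has the entire symbol

$$\Sigma(\xi)=-ic\xi+d\int J(x)e^{\Psi_+x}(1-e^{-i\xi x})\,dx+X(1-e^{ic\tau\xi}).$$

Its real part is positive on $\mathbb R\setminus\{0\}$. Also $\Sigma=\theta\sigma\xi^2+O(\xi^3)$ at $0$, and $\Sigma=-ic\xi+O(1)$ in horizontal strips. Hence

$$\frac{\xi^2}{\Sigma(\xi)}=\frac1{\theta\sigma}+i\xi\Big(\frac1c+\hat E(\xi)\Big),$$

where $\hat E$ is holomorphic and $O((1+|\xi|)^{-1})$ in a strip around $\mathbb R$. By Plancherel's theorem on horizontal lines, $\int e^{\kappa|z|}|E|<\infty$ for some $\kappa>0$. Thus $-v''=g/(\theta\sigma)+(g/c+E*g)'$. Since $v$ is bounded, integration gives

$$v'=\frac1{\theta\sigma}\int_z^\infty g-\frac gc-E*g,$$

and both estimates follow. ∎

The next lemma moves a strict inequality from one place to another.

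**Lemma 4.3.** *For any open interval $I$ and any $Z$, there is $0\ge\Xi\in C_c^\infty$ with $\mathbf 1_I+\mathcal A\Xi\ge\kappa\mathbf 1_{[-Z,Z]}$.*

*Proof.* If $0\le v\in C_c^\infty$, then $\mathcal A(-v)\ge dJ*v-C\mathbf 1_{\operatorname{supp}v}$. Suppose that $\mathbf 1_I+\mathcal A\Xi$ is nonnegative, and is locally bounded away from zero on an open set containing $\operatorname{supp}v$. Subtracting a small multiple of $v$ from $\Xi$ preserves this and adds $\{J*v>0\}$ to the set. Start from $\Xi=0$. The iterated sums of $\{J>0\}$ cover $\mathbb R$, so finitely many steps suffice. ∎

Suppose that $v$ is a strict subsolution of $\mathcal A$ for $\pm z\ge Y$, negative for $Y-\rho\le\pm z<2Y$ and positive beyond. Define

$$v^\sharp=-v_+\mathbf 1_{\{\pm z>Y\}}+\varepsilon\Xi,$$

with $I$ a bounded interval far out in that end and $\varepsilon$ small. Then $v^\sharp\le0$ and $\mathcal Av^\sharp\ge0$. Moreover $\mathcal Av^\sharp\ge\kappa$ on $[-Z,Z]$, and $\mathcal Av^\sharp\ge\kappa|\mathcal Av|$ for $\pm z\ge Z$. By (4.1), the construction applies to

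$$v_1=e^{-qz}\Big(1-\frac{2Y}{|z|}\Big),\qquad v_2=e^{-\Psi_+z}\big(z^{2-\delta}-(2Y)^{2-\delta}\big),\qquad v_3=e^{\Psi_-s}\big(s-(2Y)^\delta s^{1-\delta}\big).$$

For $v_1$, the end is noncritical and $q$ is the root not selected in Lemma 4.2(i). For $v_2$ and $v_3$, the ends $+\infty$ and $-\infty$, respectively, are critical.

**Lemma 4.4.** *There is a positive, locally Lipschitz $\varphi_*\le C\omega$ with $\mathcal A\varphi_*\ge0$.*

*If there is no ground state and $\gamma=\Lambda$, there is also $\bar\varphi\asymp\omega$ with $\mathcal A\bar\varphi\ge\kappa$ on bounded sets and $\mathcal A\bar\varphi\ge\kappa\mathcal A\omega$ near both ends. At a critical end, $(e^{\Psi_\pm z}\bar\varphi)'=O(|z|^{-1-\delta})$.*

*Proof.* A ground state serves as $\varphi_*$. If there is none, $e^{\Psi_\pm z}\varphi$ is unbounded at one or both ends, and each such end is critical.

At such an end, say $+\infty$, take $g=Be^{-\Psi_+z}(1-z^{-\delta})$ with $g>\varphi$ on $[Y-\rho,Y+\rho]$. Since $|\varphi'|\le C\varphi$, we have $g<\varphi$ on a later interval $[Y_1-\rho,Y_1+\rho]$. Replace $\varphi$ by $\min\{\varphi,g\}$ on $[Y,Y_1]$ and by $g$ beyond $Y_1$.

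The result $\varphi_*$ is a supersolution, strict near that end. Now take $\bar\varphi=\varphi_*+\varepsilon\Xi+\varepsilon'\omega$ with $\varepsilon'\ll\varepsilon\ll1$, and use (4.2) and Lemmas 4.2 and 4.3. ∎

We next prepare time-dependent barriers. At a critical end, expanding the differences in (3.1) gives, for bounded $\psi(z)$,

$$\mathcal D(\psi V)=V\mathcal D\psi+\psi\mathcal D_0V+O\big((|\psi'|+|r-R_\pm|)\,|\nabla V|\big).\tag{4.3}$$

For the rest of this section, let $\gamma=\Lambda=\Lambda_+\le0$, $q=\Psi_+$ and $\xi=z/\sqrt t$. Let $g$ be the ground state or $\bar\varphi$, and let $a>0$ satisfy $|a'|\le Ca/t$. By (3.3), (3.4) and (4.3),

$$\mathcal L_\Lambda\big(a\zeta(\xi)g\big)=a\zeta(\xi)\mathcal Ag+O(a/t)\,g\,\mathbf 1_{\{\xi\le3\}}.\tag{4.4}$$

Apply Lemma 3.3 with $p=q$ and $y=z$. Take $k=0$ if $\lambda=q$ and $k=-2$ if $\lambda>q$, and put

$$D^+=\chi(z)e^{-qz}(\Phi+P),\qquad D^-=\mathbf 1_{\{z>Y\}}e^{-qz}(\Phi-AP)_+.$$

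Then $e^{\Lambda t}D^-$ is a lower barrier on the whole line. For each fixed $\xi_0$,

$$\begin{aligned}\mathcal L_\Lambda D^+&\ge-Ct^{(k-1)/2}\mathbf 1_{\{0\le z\le Z\}}&&\text{everywhere},\\ \pm\mathcal L_\Lambda D^\pm&\ge\kappa t^{(k-1)/2}z^{-1-\delta}e^{-qz}&&\text{for }Z\le z\le\xi_0\sqrt t.\end{aligned}\tag{4.5}$$

**Lemma 4.5.** *Suppose also that $\Lambda>\Lambda_-$ and that $\varphi$ is a ground state. Let $p$ be the smaller root of $\ell_-=\Lambda$, let $\eta>0$ be small, and put*

$$\Gamma=t^{-1/2}e^{-z_+^2/4\sigma t},\qquad g=v_2^\sharp+\varepsilon\chi(s)e^{(p+\eta)s},$$

$$P_1=t^{-3/2}\zeta(\xi)g+t^{-(1+\delta)/2}(1-\zeta(\xi))\xi^{-3}e^{-qz}-K_1t^{-\delta/2}\varphi\Gamma.$$

*For suitable $\varepsilon,K_1,A_1$, the functions $U^\pm=\varphi\Gamma\pm A_1P_1$ satisfy $\pm\mathcal L_\Lambda U^\pm\ge\kappa N_1$, where*

$$N_1=t^{-3/2}\begin{cases}e^{(p+\eta)s},&z\le0,\\(1+z)^{-\delta}(1+\xi)^{\delta-3}e^{-qz},&z\ge0.\end{cases}$$

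*Proof.* Since $\mathcal A\varphi=0$, we have $\mathcal L_\Lambda(\varphi\Gamma)=O(\varphi|\nabla\Gamma|)=O(t^{-3/2}\varphi)$ for $z\le Z$. For $z\ge Z$, (3.3), (4.3) and Lemma 4.2 bound it by $C(t^{-2}+t^{-3/2}z^{-\delta})(1+\xi)^{-3}e^{-qz}$. Hence $|\mathcal L_\Lambda(\varphi\Gamma)|\le CN_1$ everywhere.

For small $\varepsilon$, $t^{-3/2}\mathcal Ag\ge\kappa N_1$. The first term of $P_1$ therefore contributes at least $\kappa N_1$ for $\xi\le\frac12$. For large $\xi$, the second term equals $t^{1-\delta/2}z^{-3}e^{-qz}$ and contributes at least $\kappa N_1$ by (3.3). In between, both contribute $O(N_1)$.

By (3.4), the third term contributes at least $K_1\frac\delta2t^{-1-\delta/2}\varphi\Gamma-o(N_1)$. This dominates in the intermediate range if $K_1$ is large. Thus $\mathcal L_\Lambda P_1\ge\kappa N_1$, and we take $A_1$ large. ∎

The formula shows that $U^+>0$, that $U^-\le C\varphi\Gamma$, and that $U^-<0$ for $s\ge C\log t$. Also $U^\pm\sim\varphi\Gamma$ for $-\frac1{2\eta}\log t\le z\le\xi_0\sqrt t$.

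## 5. Explicit formulas for the front position

### 5.1. The solution at the interface

**Proposition 5.1.** *Suppose that Theorem 2.1(i) does not apply.*

*(a) If $\gamma'\ge\gamma$ and $\gamma'>\Lambda$, then $u\le Ce^{\gamma't}\omega(z)$.*

*(b) Let $\Lambda_-<\gamma<0$, or let $\Lambda_-<\gamma=0$ with no ground state. Then $u\asymp t^\beta e^{\gamma t}$ for bounded $z$ and large $t$, and $\sup_{z\ge-Y}u\to0$.*

*Proof.* (a) We have $\mathcal A_{\gamma'}\varphi_*\ge(\gamma'-\Lambda)\varphi_*$. By (4.2), $e^{\gamma't}(\varphi_*+\varepsilon\omega)$ is an upper barrier for small $\varepsilon$.

(b) By Lemma 3.2(ii), it suffices to prove the lower bound on one interval of $z$. When $\gamma<0$, the last assertion follows from (a).

**Case 1: $\gamma>\Lambda$.** Here $\lambda<\Psi_+$, $\gamma=\ell_+(\lambda)$ and $\beta=0$. The upper bound is (a). By (4.1), $e^{\gamma t-\lambda z}(1-2Y/z)$ is a lower barrier on $\{z>Y\}$.

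**Case 2: $\gamma=\Lambda$, no ground state.** Then $\Lambda=\Lambda_+$ and $\beta=(k-1)/2$. The lower barrier is $e^{\gamma t}D^-$. The upper barrier is

$$e^{\gamma t}\big[D^++Bt^\beta\zeta(\xi)\bar\varphi\big].$$

Indeed, $\mathcal A\bar\varphi\ge\kappa\omega$ for $z\le Z$, and for large $B$ this absorbs the errors in (4.4) and (4.5) there. For $Z\le z\le3\sqrt t$, the error $O(Bt^{\beta-1}e^{-qz})$ is smaller than the margin in (4.5). This barrier tends to zero uniformly on $\{z\ge-Y\}$, also when $\gamma=0$.

**Case 3: $\gamma=\Lambda<0$, with a ground state.** We use barriers $e^{\gamma t}w^\pm$ on the whole line.

If $\beta=0$, take $w^\pm=(1\mp B/t)\varphi\pm t^{-2}\omega$. Near $+\infty$, either $\mathcal A\omega\ge\kappa\omega$, or $\mathcal A\omega\ge0$ and $\varphi\asymp\omega$. Hence, for large $B$,

$$\pm\mathcal L_\Lambda w^\pm\ge t^{-2}(B\varphi+\mathcal A\omega-C\omega/t)\ge\kappa t^{-2}\omega.$$

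If $\beta=1$, then $\lambda$ is the smaller root of $\ell_+=\Lambda$. Form $v_1$ at $+\infty$ with $q=\lambda$, and put $g=v_1^\sharp+\varepsilon\chi(s)\omega$. Then $\mathcal Ag\ge\kappa(1+z_+)^{-2}\omega\ge\kappa'\varphi$. Take $w^+=Bt\varphi+\omega$ and $w^-=\varepsilon't\varphi-g$, with $B$ large and $\varepsilon'$ small. By (3.4), $\mathcal L_\Lambda w^+\ge0$ and $\mathcal L_\Lambda w^-\le-\frac12\mathcal Ag$.

If $\beta=-\frac12$, take $w^\pm=U^\pm$.

In all three cases $w^\pm\asymp t^\beta$ for bounded $z$, and $w^-<0$ for $z\le-C\log t$. For $z\ge-C\log t-\rho$,

$$w^-\le t^{C'}e^{-\lambda_0z_+},\qquad\mathcal L_\Lambda w^-\le-t^{-C'}(1+|z|)^{-3}e^{-\lambda_0z_+}.$$

Since $\gamma<0$, this margin dominates the nonlinear term, and Lemma 3.1 applies. ∎

### 5.2. Proof of Theorem 2.1

Write $y=x-m(t)$. In each case we find an upper bound that gives the second half of (2.1), and a lower barrier that is at least $\kappa$ on a fixed interval of $y$. Lemma 3.2(iii) then finishes the proof.

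**Part (i).** Here $z\ge y$ for large $t$, so $|r-R_+|\le Cy^{-2-\delta_0}$ on $\{y>Y\}$.

If $\lambda<\nu_+$, take $p=\lambda$, so that $h=e^{-\lambda y}$. Since $H_+'(\lambda)<c_+(\lambda)$, (3.2) gives $\pm\mathcal D(1\pm2Y/y)\ge\kappa y^{-2}$. The barriers are $h(1\pm2Y/y)$.

If $\lambda\ge\nu_+$, take $p=\nu_+$ and $k=2\beta_0+1$, so that $ht^{(k-1)/2}=e^{-\nu_+y}$. The barriers are $h(\Phi+P)\le Cye^{-\nu_+y}$ and $h(\Phi-AP)$.

In both cases the upper barrier is at least $\kappa$ on the lateral layer, and the lower barrier is negative there.

**Part (ii).** Since $\ell_+(\lambda_0)\le0$, (4.2) shows that $\omega(z)$ is an upper barrier on $\{z>Y\}$. Choose $n$ with $\Lambda_n>0$. On $\{|z|<n\}$,

$$\mathcal L\varphi_n=-\Lambda_n\varphi_n-\mu r(1-e^{-\Lambda_n\tau})\varphi_n(z+c\tau)\le-\kappa\varphi_n(z+c\tau).$$

Vertical lines enter this set through $z=n$, where $\varphi_n=0$. Thus $\varphi_n\mathbf 1_{\{|z|<n\}}$ is a lower barrier.

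**Part (iii).** Here $\Lambda_-<0$, so $c>c_-^*$ and $\nu_-<\Psi_-$. In particular, $\gamma>\Lambda_-$ if $p\le\nu_-$. By Proposition 5.1, $u\to0$ uniformly on $\{z\ge-Y\}$. We work on $\Omega=\{y>Y,\ s>Y\}$.

*The case $p<\nu_-$.* Put $h=e^{\gamma t-pz}=t^{-\beta}e^{-py}$ and $v=H_-'(p)$. Then $v<c_-(p)\le c$, so $x-vt\asymp t$ in $\Omega$. Let

$$W^\pm=(x-vt)^\beta(1\pm E),\qquad E=\frac{2Y}y-\frac1s-\frac1{\sqrt t}.$$

The operator $\partial_t+v\partial_x$ annihilates $x-vt$, and maps $E$ to at least $\kappa(Yy^{-2}+s^{-2}+t^{-3/2})$. By (3.2), the other terms of $\mathcal DW^\pm$ are $t^\beta O(Yy^{-3}+s^{-2-\delta_0}+t^{-2})$. Therefore $\pm\mathcal DW^\pm\ge\kappa t^\beta y^{-2}$, and this margin also absorbs the nonlinear term.

On the layer at $y=Y$, we have $hW^+\ge\kappa$ and $W^-<0$. On the layer at $s=Y$, we have $hW^\pm\asymp u$ by Proposition 5.1(b). Hence $u\asymp e^{-py}$ for $y\ge4Y$ and $s\ge Y$.

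This argument also works for $\gamma=0$ and $\beta<0$. It thus proves Theorem 2.2(iii) when there is no ground state.

*The case $p\ge\nu_-$.* Apply Lemma 3.3 with $h=e^{-\nu_-(x-c_-^*t)}$. Take $k=k'=\beta$ if $p=\nu_-$, and $k=-2$, $k'=-2-\frac32\delta$ if $p>\nu_-$. Then $ht^{(k-1)/2}=e^{-\nu_-y}$.

Put $\eta=(c-c_-^*)/4$. Where $s\ge\eta t$, we have $|r-R_-|\le Cy^{-2-\delta_0}$, as the lemma requires. Where $s\le3\eta t$, we have $y\asymp t$, $\Phi+Q\asymp t^{k'}$ and $N\asymp t^{k-1-3\delta/2}$.

To handle $r-R_-$ in the second region, let $P_2=-t^{k'}\zeta(s/\eta t)/s$. By (3.2),

$$\mathcal DP_2\ge\kappa t^{k'}s^{-2}\mathbf 1_{\{s\le\eta t\}}-Ct^{k'-2}\mathbf 1_{\{s\le3\eta t\}}.$$

The first term absorbs $O(t^{k'}s^{-2-\delta_0})$, and the second is $o(N)$. Thus

$$W^+=\Phi+P+P_2,\qquad W^-=\Phi-A(P+P_2)$$

satisfy $\pm\mathcal DW^\pm\ge\kappa N$ in $\Omega$. The layer at $y=Y$ is treated as in part (i).

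On the layer at $s=Y$, we have $W^+\asymp t^{k'}$ and $W^-\le Ct^{k'}$. If $p=\nu_-$, Proposition 5.1(b) gives both comparisons. If $p>\nu_-$, then $W^-<0$ there, and $u\le ChW^+$ follows from Proposition 5.1(a) with $\gamma<\gamma'<\ell_-(\nu_-)$. So $hW^\pm$ are barriers, and $hW^+\le Cye^{-\nu_-y}$. ∎

## 6. The locking threshold

We now prove Theorem 2.2, so $\gamma=\Lambda=0$. Write $L=ct-m(t)$ and $y=L-s$.

When $c=c_-^*$, put $\nu=\nu_-$ and $\nu'=(1+\alpha/2)\nu$. Since $\ell_-(\nu')>0$ and $L$ increases,

$$\mathcal L\big(\chi(s)e^{-\nu'y}\big)\le-\kappa e^{-\nu'y}\mathbf 1_{\{s\ge Z\}}+Ce^{-\nu'L}\mathbf 1_{\{0\le s\le Z\}}.\tag{6.1}$$

Suppose $w\le C(1+|y|)e^{-\nu y}$, with $y$ bounded below. Adding an arbitrarily small multiple of $\chi(s)e^{-\nu'y}$ to $w$ then absorbs the nonlinear term on $\{s\ge Z\}$.

### 6.1. The case $c=c_-^*>c_+^*$

Put $b=e^{-\nu L}$. We have $\nu L'=\sigma\varpi^2L^{-2}$. By (3.3), $V=bL\sin(\varpi y/L)$ therefore satisfies $\mathcal D_0V=O(bL^{-2})$ for $0\le s\le2L$. Define $U,g,\epsilon$ as follows.

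| | $U$ | $g$ | $\epsilon$ |
|---|---|---|---|
| No ground state | $\chi(s)e^{\nu s}L\sin(\pi s/L)$ | $\bar\varphi$ | $1$ |
| Ground state | $\varphi L\cos(\pi s_+/2L)$ | $v_3^\sharp+\varepsilon\chi(z)\omega$ | $1/L$ |

In the first case, $|V|\le Cbs$ and $r-R_-=O(s^{-3-\delta_0})$. In the second, $|\nabla V|\le Cb(1+s)/L$, and we use (4.3) with Lemma 4.2(ii). In both cases, for $Z\le s\le2L$,

$$|\mathcal L(bU)|\le Cb\big(\epsilon\mathcal Ag+L^{-2}e^{\nu s}\big),\qquad\mathcal L(b\epsilon g)\ge b\big(\epsilon\mathcal Ag-CL^{-2}e^{\nu s}\big).$$

For $s\le Z$, we have $|\mathcal L(bU)|\le Cb\epsilon\omega$ and $\mathcal L(b\epsilon g)\ge\kappa b\epsilon\omega$, because $\ell_+(\lambda_0)<0$.

Let $E=\chi(s)e^{\nu s}s^2L^{-2}$. By (3.4) and (4.1), $\mathcal L(bE)\le-\kappa bL^{-2}e^{\nu s}$ for $s\ge Z$. Elsewhere $\mathcal L(bE)$ is $O(bL^{-2})$ with bounded support. Choose $B$ large and then $B'$ large. The functions

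$$w^\pm=b\big[U\pm(B\epsilon g-B'E)\big]$$

satisfy $\pm\mathcal Lw^\pm\ge\kappa b\epsilon\omega\mathbf 1_{\{s\le Z\}}$ for $s\le2L$. For $s\ge Z$,

$$w^\pm=e^{-\nu y}\big[\psi L\sin(\varpi y/L)+O(1)\big],$$

where $\psi=1$ in the first case and $\psi\asymp1$ in the second.

Take $Y'$ large. Then $w^+$ is an upper barrier on $\{y>Y'\}$. It is $O(ye^{-\nu y})$ for $s\ge Z$, and tends to zero uniformly for $s\le Z$.

The function $w^-$ is negative on the lateral layer of $\{y>-Y'\}$, and is at least $\kappa$ for $y\in[Y',Y'+1]$. Add to it a small multiple of the function in (6.1). On $\{s\le Z\}$, the new error and the nonlinear term are $o(b\epsilon\omega)$. The sum is a lower barrier, and part (i) follows.

### 6.2. The case $c=c_-^*=c_+^*$

Both ends are critical and $(k-1)/2=\beta_0$. Let $v_4=\chi(s)e^{\nu s}(s+s^{1-\delta})$, and define $G^\pm$ as follows.

| | $G^+$ | $G^-$ |
|---|---|---|
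| Ground state | $L_+\zeta(\xi)\varphi+v_3^\sharp$ | $L_-\zeta(\xi)\varphi-v_4$ |
| No ground state | $\zeta(\xi)\bar\varphi+v_3^\sharp/L_+$ | $\chi(s)e^{\nu s}(1+s^{-\delta})-v_4/L_-$ |

Here $L_\pm(t)$ is chosen so that $G^\pm=0$ at $s=L$. By Lemmas 4.2 and 4.4, in each entry the quotient of the two stationary profiles has $s$-derivative comparable to $1$ in absolute value, for large $s$. Hence $L_\pm\asymp L$ and $L_\pm'=O(1/t)$. By the choice of $m$,

$$t^{\beta_0}G^\pm/y\asymp e^{-\nu y}\qquad\text{for large }s\le2L.$$

Choose $I\subset(Z,\infty)$ bounded in Lemma 4.3. With $B$ large and $\varepsilon''\ll\varepsilon'\ll\varepsilon\ll1$, set

$$w^+=D^++Bt^{\beta_0}G^+,\qquad w^-=D^--\varepsilon t^{\beta_0}\Xi+\varepsilon't^{\beta_0}G^-+\varepsilon''\chi(s)e^{-\nu'y}.$$

By (3.4) and (4.4), the time dependence of $t^{\beta_0}G^\pm$ creates errors $O(t^{\beta_0-1}\log t)e^{-\nu z}$, supported in $\{\xi\le3\}$. These are smaller than the following margins.

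- For $Z\le z\le3\sqrt t$, there is the margin (4.5).
- For $Z\le s\le2L$, (4.1) gives at least $\kappa t^{\beta_0}s^{-2-\delta}e^{\nu s}$.
- For $|z|\le Z$, there is a margin $\kappa t^{\beta_0}$. In $w^+$ it comes from $BG^+$, which absorbs the cutoff error of $D^+$. In $w^-$ it comes from $\Xi$, which absorbs the cutoff error of $\varepsilon'G^-$.

The nonlinear term is absorbed by (6.1) for $s\ge Z$. Elsewhere it is absorbed by these margins and by the barrier property of $D^-$. Thus $w^+$ is an upper barrier on $\{y>\rho+1\}$, and $w^-$ is a lower barrier on $\{y>-1\}$. Part (ii) follows.

### 6.3. The case $c>c_-^*$

By Section 5.2, we may assume that $\varphi$ is a ground state. We have $a=e^{-pL}$, and $a\varphi\asymp e^{-py}$ for $z\le0$. Put $p''=(1+\alpha)p$ and

$$F=a^{1+\vartheta}\log^jt\asymp a^{1+\alpha}\int_0^Le^{(p''-p')s}\,ds.$$

The function $F$ measures the loss caused by saturation behind the interface. In every line of (2.3),

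$$-a'\asymp a/t,\qquad-F'\asymp F/t,\qquad a/t+a^{1+\alpha}\le CF,\qquad F=o(a).$$

**Step 1: barriers ahead of the interface.** We construct functions $W^\pm$ on $\{z\ge-2L\}$ with these properties.

- (a) $W^+>0$, $W^\pm\asymp a\varphi$ when $z$ is bounded above, and $\sup_{z\ge0}(W^\pm)_+\to0$.
- (b) $\mathcal LW^+\ge-CF\varphi\mathbf 1_{\{z\le Z\}}$.
- (c) $\mathcal LW^-\le-\kappa(W^-_\tau)_+^{1+\alpha}\mathbf 1_{\{z\ge Z\}}$. On each bounded subset of $[Z,\infty)$, $\mathcal LW^-\le-\kappa F$.

In the first line of (2.3), $F=a/t$ and $\ell_+(\lambda_0)<0$. Take

$$W^+=a\varphi+BF\chi(z)\omega,\qquad W^-=a\varphi-\varepsilon F\chi(z)\omega,$$

with $B$ large and $\varepsilon$ small. The properties follow from $-\mathcal L(a\varphi)\asymp F\varphi$ and (4.2).

In the second line, $F=t^{\beta_0}$, and $a\le t^{\beta_0+1/2-\delta}$ if $\delta$ was chosen small. Take $W^\pm=a\zeta(\xi)\varphi+D^\pm$. For $z\ge Z$, the margin (4.5) absorbs both the error in (4.4) and $(a\zeta\varphi)^{1+\alpha}$. For $z\le Z$, use $-\mathcal L(a\varphi)\asymp a\varphi/t$.

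In the last three lines, $k=-2$ and $q=\nu_+$. Put $n_0=t^{1/2}a$ and $n_1=t^{3/2}F$. Direct substitution gives

$$n_1'\asymp-t^{1/2}n_0'>0,\qquad(n_1'/t)'<0,\qquad(t^{3/2}n_1')'\asymp t^{1/2}n_1'.$$

Take $\eta$ in Lemma 4.5 so small that $U^\pm\sim\varphi\Gamma$ for $-2L\le z\le0$. Define

$$\begin{aligned}W^+&=n_0U^++Bn_1D^+-B'n_1'\chi(z)e^{-qz}\xi^2\zeta(\xi),\\ W^-&=n_0(U^-)_++\varepsilon\big[n_1D^--n_1'e^{-qz}(1-\zeta(\xi))\xi^{-3}\big].\end{aligned}$$

We apply (3.4), and write $\mathcal E=n_1't^{-1}e^{-qz}$.

In $W^+$, the variation of $n_0$ costs at most $C|n_0'|U^+$. For $z\le Z$, this and the cutoff errors are $O(F\varphi)$. For $Z\le z\le\sqrt t/2$, the cost is $O(\mathcal E)$, while the last term contributes at least $\kappa B'\mathcal E$.

For $\xi\ge\frac12$, the explicit formulas give $|n_0'|U^++\mathcal E\mathbf 1_{\{\xi\le3\}}\le Cn_1'D^+$. The variation of $n_1$ contributes at least $Bn_1'D^+$ there. Taking $1\ll B'\ll B$ proves (b), and also $W^+>0$.

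In $W^-$, the variation of $n_1$ costs at most $C\varepsilon\mathcal E(1+\xi)e^{-\xi^2/4\sigma}$, and only for $z\ge0$. For $\xi\ge\xi_0$, with $\xi_0$ large, the last term contributes at most $-\kappa\varepsilon\mathcal E\xi^{-3}$, which dominates this cost. For $0\le\xi\le\xi_0$, all errors are $O(\varepsilon\mathcal E)$, while $n_0'U^-\le-\kappa\mathcal E$.

For small $\varepsilon$, (4.5) therefore leaves a margin $\kappa Fz^{-1-\delta}e^{-qz}$ on $[Z,\xi_0\sqrt t]$, and there is a margin $\kappa\mathcal E\xi^{-3}$ beyond. For $z\ge Z$ we have $(W_\tau^-)_+^{1+\alpha}\le CFe^{-(1+\alpha/2)qz}$, so (c) follows. Property (a) is read from the formulas.

**Step 2: the upper barrier.** Form $v_1$ at $-\infty$ with exponent $p'$. Then $\mathcal Av_1^\sharp\ge\kappa\varphi\mathbf 1_{\{z\le Z\}}$. With $B_1$ large, put

$$V^+=\begin{cases}0,&p''<p',\\ B_1Fv_1^\sharp,&p''>p',\\ B_1a^{1+\alpha}\big[Lv_1^\sharp+\chi(s)se^{p's}\big],&p''=p'.\end{cases}$$

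In the first case, $F\varphi\le C(a\varphi)^{1+\alpha}$ for $z\le Z$. In the other two, the term containing $v_1^\sharp$ absorbs the error in (b). In the third case, also $\mathcal L(a^{1+\alpha}\chi(s)se^{p's})\ge-C(a\varphi)^{1+\alpha}\mathbf 1_{\{z\le0\}}$. Hence $w^+=W^++V^+$ satisfies

$$\mathcal Lw^+\ge-C(a\varphi)^{1+\alpha}\mathbf 1_{\{z\le Z\}}.$$

For $z\le0$ and $y\ge0$, we have $|V^+|\le C(1+y)e^{-p'y}$; in the third case this uses $L/s=1+y/s$. For $z\ge0$, $V^+$ is $O(F)$ with bounded support.

For large $Y'$, it follows that $w^+\asymp W^+$ on $\{y\ge Y'-\rho\}$. Thus $\mathcal Lw^++B_2(w_\tau^+)^{1+\alpha}\ge0$ on $\{y>Y'\}$, with $B_2$ independent of $Y'$. Increasing $Y'$ makes $\sup w^+\le\varepsilon_{B_2}$, and Lemma 3.1(i) gives $u\le Cw^+$.

**Step 3: the lower barrier.** For a new large $Y'$, work on $\{y>\rho+1-Y'\}$ and put

$$\Theta=e^{p's}\int_s^{L+Y'}e^{(p''-p')s'}\,ds',\qquad V^-=-\varepsilon_1a^{1+\alpha}\chi(s)(1+1/s)\Theta.$$

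When $r\equiv R_-$, the operator $\mathcal A$ maps $\Theta$ to a positive multiple of $e^{p''s}$. This is because $\ell_-(p'')/(p''-p')>0$, where the quotient means $\ell_-'(p')$ if $p''=p'$. Expanding the product in (3.1) and using (4.1),

$$\mathcal A\big((1+1/s)\Theta\big)\ge\kappa\big(e^{p''s}+s^{-2}\Theta\big)\qquad(s\ge Z).$$

The time dependence contributes $O(|V^-|/t)$, which is absorbed since $s=O(\log t)$. Thus

$$\mathcal LV^-\le-\kappa\varepsilon_1(a\varphi)^{1+\alpha}\mathbf 1_{\{s\ge Z\}}+C\varepsilon_1e^{(p''-p')_+Y'}F\,\mathbf 1_{\{0\le s\le Z\}}.$$

Take $\varepsilon_1=e^{-\eta_1Y'}$, where $(p''-p')_+<\eta_1<p''-p$. Let

$$w^-=W^--\varepsilon_2F\Xi+V^-,$$

with $\Xi$ from Lemma 4.3 for a bounded $I\subset(Z,\infty)$ and $\varepsilon_2$ small. By (c), the first two terms have a margin $\kappa F$ on $[-Z,Z]$. For large $Y'$, this absorbs the cutoff error of $V^-$ and the nonlinear term there. For $s\ge Z$ the nonlinear term is absorbed by $V^-$, and for $z\ge Z$ by (c).

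On the lateral layer, $|V^-|\ge\kappa\varepsilon_1e^{p''Y'}$ exceeds $W^-\le Ce^{pY'}$, so $w^-<0$. Finally, $|V^-|\le C(1+|y|)e^{-\min\{p',p''\}y}$, so $w^-\ge\kappa$ on a fixed interval of large $y$. Lemmas 3.1 and 3.2 complete the proof of Theorem 2.2. ∎

### 6.4. Proof of Corollary 2.3

Let $c>0$ and $q=\Psi_+$. Since $r\le R_+$, we have $\mathcal A_{\Lambda_+}e^{-qz}\ge0$, so $\Lambda=\Lambda_+$.

Suppose that $\varphi$ is a ground state. Then $\psi=e^{qz}\varphi$ is bounded. It tends to $0$ at $-\infty$ by Lemma 4.2(i), because $\ell_-(q)<\Lambda$.

The operator (3.1) annihilates affine functions of $z$ and is positive on strictly concave ones. Hence $e^{-qz}V$, with $V=1+\varepsilon(z+Z+2\rho)^{1/2}$, is a strict supersolution for $z>-Z$. Touching gives $\psi\le V\sup_{z\le-Z}\psi$ there. Letting $\varepsilon\to0$ and then $Z\to\infty$ yields $\psi\equiv0$, a contradiction.

With the two ends exchanged, the same argument shows that the reflected problem also has $\Lambda=\max\Lambda_\pm$ and no ground state. Both parts now follow from Theorems 2.1 and 2.2. ∎
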